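\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\let\phi\varphi
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\DeclareMathOperator{\comm}{Comm}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\symm}{Symm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Commensurators of cusped hyperbolic manifolds from local data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proofs of the main results of Goodman, Heard and Hodgson on commensurators of non-arithmetic cusped hyperbolic manifolds. The commensurator is the symmetry group of a canonical tiling, and we show that this tiling belongs to an explicit finite list read off from the nearest horoballs at each cusp. No enumeration of all canonical decompositions is needed.

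We then give a short proof that non-arithmetic once-punctured torus bundles have no hidden symmetries. It uses three half-turns attached to a single face of the canonical triangulation, in place of an analysis of the cusp triangulation and its symmetries.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\H^n/\Gamma$ be a {\em cusped} hyperbolic manifold, meaning a non-compact one of finite volume, with $n\geq 3$. Another manifold is {\em commensurable} with $M$ when the two share a finite cover. The {\em commensurator} $\comm(\Gamma)$ consists of those $g\in\isom(\H^n)$ for which $\Gamma\cap g\Gamma g^{-1}$ has finite index in both $\Gamma$ and $g\Gamma g^{-1}$. It contains the normalizer of $\Gamma$, and any further elements are called {\em hidden symmetries} of $M$.

By a theorem of Margulis \cite{Marg}, $\comm(\Gamma)$ is discrete exactly when $\Gamma$ is non-arithmetic. In that case every manifold commensurable with $M$ covers the orbifold $\H^n/\comm(\Gamma)$, so commensurability amounts to covering a common orbifold.

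Goodman, Heard and Hodgson \cite{GHH} showed that a discrete commensurator is the largest of the symmetry groups of the canonical tilings associated with $M$. From this they obtained an algorithm for the commensurator, and the theorem that non-arithmetic once-punctured torus bundles have no hidden symmetries. The characterization itself has a short proof in \cite{GHH}. The work lies in the two applications, and we simplify both.

Section 2 proves the characterization in a stronger, finite form. When $M$ has several cusps one must find the right tiling. In \cite[Sections 5 and 6]{GHH} this is done either with lower bounds for volumes of orbifolds, or by enumerating all canonical decompositions using a ``tilt polytope'' and Akiyoshi's finiteness theorem \cite{Ak}. We replace these by one observation: the spacing of the largest horoballs seen from a cusp fixes a natural size for that cusp, and this size has only finitely many possible values.

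Section 3 treats punctured torus bundles. The proof in \cite{GHH} divides the cusp triangulation into directed strips. Two case analyses show that symmetries respect the strips and their directions, and each of the five remaining types of symmetry is then realized on the manifold. Millichap and Worden \cite{MW} take a similar route for $2$-bridge links. We instead find one face near which the orders of the edges determine generators for an index two extension of the fibre group. Every symmetry of the tiling must then normalize the fibre group, and the theorem follows by comparing two $2\times2$ matrices. The use of edge orders to restrict symmetries comes from \cite{GHH}. The description of a punctured torus group by three half-turns belongs to J{\o}rgensen's theory; see \cite{ASWY}.

Section 4 assembles the algorithm.

We quote the theorems of Margulis, Mostow--Prasad and Epstein--Penner, Lackenby's determination of the canonical triangulation of a punctured torus bundle, and the arithmeticity of two particular bundles. All of these are also inputs to \cite{GHH}. We use in addition Nielsen's theorem on automorphisms of the free group of rank two. No result of \cite{GHH} is assumed.

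\section{A Finite Commensurability Criterion}

Let $P$ be the set of parabolic fixed points of $\Gamma$, and let $P_1,\ldots,P_c$ be its $\Gamma$-orbits, one for each cusp. The stabilizer $\Gamma_p$ of $p\in P$ acts cocompactly on each horosphere centred at $p$. A {\em decoration} is a $\Gamma$-invariant family $B=(B_p)_{p\in P}$ of horoballs, with $B_p$ centred at $p$. It is a {\em packing} if the horoballs are disjoint. Any decoration becomes a packing when all its horoballs are shrunk by a large enough common distance.

Epstein and Penner \cite{EP} associate to $B$ a locally finite, face-to-face tiling $T(B)$ of $\H^n$ by finite-sided convex ideal polyhedra, with vertex set $P$ and finitely many $\Gamma$-orbits of tiles. It is constructed from the horoballs alone, so an isometry preserving $B$ preserves $T(B)$. Shrinking all horoballs by a common distance does not change it. We call $T(B)$ a {\em canonical tiling} for $M$, and its quotient a {\em canonical cell decomposition} of $M$.

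\begin{lemma}\label{index}
The symmetry group $\symm(T)$ of a canonical tiling $T$ contains $\Gamma$ with finite index. Hence it is discrete and lies in $\comm(\Gamma)$.
\end{lemma}

\begin{proof}
Fix a tile $Y$. Its stabilizer in $\symm(T)$ permutes its vertices faithfully, so is finite. The map sending a coset $\Gamma g$ to the $\Gamma$-orbit of $gY$ therefore has finite fibres, and its image is finite.
\end{proof}

We now single out finitely many decorations. Take a packing $A$, and place $p\in P$ at infinity in the upper half-space model. The other horoballs of $A$ are disjoint Euclidean balls lying below $A_p$. Modulo $\Gamma_p$, only finitely many of them exceed any given positive diameter. So among those centred in $P_j$ there are largest ones. Let $N_j(p)\subset\R^{n-1}$ be the set of their centres. This is a discrete set made up of finitely many $\Gamma_p$-orbits. It is {\em independent of $A$}, because a change of packing multiplies the diameters of all the balls centred in $P_j$ by a single constant.

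For $1\leq j\leq k\leq c$ put
\[
\delta_{jk}(p)=\min\{\,|x-y| : x\in N_j(p),\ y\in N_k(p),\ x\neq y\,\}>0,
\]
and let $B^{jk}_p$ be the horoball of points at height at least $\delta_{jk}(p)$. Similarities scale heights and distances equally, so this horoball does not depend on the coordinates, and $\gamma B^{jk}_p=B^{jk}_{\gamma p}$ for $\gamma\in\Gamma$. Choosing one pair $(j,k)$ for each cusp thus gives a decoration. We call these decorations, and their tilings, {\em distinguished}. There are at most $(c(c+1)/2)^c$ of them.

\begin{proposition}\label{list}
Let $G$ be a discrete subgroup of $\isom(\H^n)$ containing $\Gamma$. Then $G$ preserves a decoration which is distinguished for $\Gamma$, and also for every other torsion-free subgroup of finite index in $G$.
\end{proposition}

\begin{proof}
Since $M$ has finite volume, $\Gamma$ has finite index in $G$. So $G$ has the same parabolic fixed points, and small cusp neighbourhoods in $\H^n/G$ lift to a $G$-invariant packing $A$.

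With $p$ at infinity, let $N(p)$ be the set of centres of the largest horoballs $A_q$, $q\neq p$. Let $\delta(p)$ be the least distance between two points of $N(p)$, and let $B_p$ be the horoball of points at height at least $\delta(p)$. The family $B$ is defined from $A$ alone, so it is $G$-invariant.

Now $N(p)$ is the union of some of the sets $N_j(p)$. Hence $\delta(p)=\delta_{jk}(p)$ for some $j\leq k$, and $B$ is distinguished for $\Gamma$. The same reasoning applies to the other subgroups.
\end{proof}

The next theorem contains \cite[Theorems 2.4 and 2.6]{GHH}. The deduction follows theirs, and the restriction to distinguished tilings is what has been added.

\begin{theorem}\label{criterion}
Let $M=\H^n/\Gamma$ and $M'=\H^n/\Gamma'$ be cusped hyperbolic manifolds.
\begin{enumerate}
\item They cover a common orbifold if and only if some canonical tiling for $M$ is isometric to some canonical tiling for $M'$. Both tilings may then be taken to be distinguished.
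\item If $\comm(\Gamma)$ is discrete, then it contains the symmetry group of every canonical tiling for $M$, and it equals the symmetry group of a distinguished one.
\end{enumerate}
\end{theorem}

\begin{proof}
If both manifolds cover $\H^n/G$, conjugate so that $\Gamma,\Gamma'\subset G$. Proposition \ref{list} gives a tiling distinguished for both. Conversely, if two canonical tilings are isometric, conjugate so that they are equal to one tiling $T$. By Lemma \ref{index}, $\H^n/\symm(T)$ is an orbifold covered by both manifolds.

For (2), Lemma \ref{index} gives the containment, and Proposition \ref{list} with $G=\comm(\Gamma)$ gives the equality.
\end{proof}

A manifold with one cusp has just one canonical tiling $T$. If it is non-arithmetic, then $\comm(\Gamma)=\symm(T)$.

\section{Example: once-punctured torus bundles}

In this section we prove \cite[Theorem 3.1]{GHH}.

\begin{theorem}\label{bundles}
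Suppose that the orientable hyperbolic $3$-manifold $M=\H^3/\Gamma$ fibres over the circle with fibre a once-punctured torus, and is not arithmetic. Then $\comm(\Gamma)$ equals the normalizer of $\Gamma$ in the full group $\isom(\H^3)$.
\end{theorem}

Identify the fibre with $(\R^2-\Z^2)/\Z^2$, and let $\Pi\subset\Gamma$ be its fundamental group. The monodromy is a matrix $\phi\in\SL(2,\Z)$ with $|\operatorname{tr}\phi|>2$. After conjugation we may write $\phi=\pm w_0w_1\cdots w_{m-1}$, where each $w_i$ is one of
\[
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},
\]
and both occur (see \cite[Section 2]{Gu}). Extend the letters periodically to a word $w=(w_i)_{i\in\Z}$.

Call $w$ {\em exceptional} if it is $\cdots LRLR\cdots$ or $\cdots LLRRLLRR\cdots$. In that case $M$ shares a cyclic cover with the bundle whose monodromy is $LR$ or $LLRR$. These two bundles are arithmetic \cite{BMR}. So {\em from now on $w$ is not exceptional}.

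\subsection{The layered triangulation}

Let $(u_0,v_0)$ be the standard basis of $\Z^2$, and define bases $(u_i,v_i)$ for all $i\in\Z$ by
\[
(u_{i+1},v_{i+1})=
\begin{cases}
(u_i+v_i,\ v_i)&\text{if }w_i=L,\\
(u_i,\ u_i+v_i)&\text{if }w_i=R.
\end{cases}
\]
{\em Layer $i$} consists of one flattened ideal tetrahedron over each lattice parallelogram spanned by $u_i$ and $v_i$. Its six edges are the four {\em sides} of the parallelogram, an {\em upper diagonal} parallel to $u_i+v_i$, and a {\em lower diagonal} parallel to $u_i-v_i$. Each face contains one diagonal, one side parallel to $u_i$ and one side parallel to $v_i$.

The upper faces of layer $i$ and the lower faces of layer $i+1$ form the same triangulation $\Sigma_i$ of $\R^2-\Z^2$. Gluing the layers along these surfaces produces a triangulated space $X\cong(\R^2-\Z^2)\times\R$. The group $\Z^2$ acts on $X$ by translations, and $\phi$ carries layer $i$ to layer $i+m$. The quotient by these maps is $M$, with the {\em monodromy triangulation} of Floyd and Hatcher \cite{FH}; see also \cite[Section 3]{Gu}.

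Lackenby \cite[Theorem 1]{La} proved that the monodromy triangulation is the canonical cell decomposition of $M$. We may therefore identify the universal cover of $X$ with $\H^3$, triangulated by the canonical tiling $T$. The words ``layer'', ``side'' and ``diagonal'' carry over to $T$. A priori a symmetry of $T$ need not respect any of them.

\subsection{Half-turns}

The maps $x\mapsto\pm x+b$, with $b\in\Z^2$, act on $X$ and preserve each layer. Let $E$ be the group of all their lifts to the universal cover. It contains $\Pi$, the lifts of the translations, with index two.

The group $E$ normalizes $\Gamma$, since $-I$ commutes with $\phi$. By Mostow--Prasad rigidity, each element of $E$ induces the same automorphism of $\Gamma$ as a unique isometry. The element and the isometry permute the vertices of $T$ in the same way, because a vertex is determined by its stabilizer in $\Gamma$. We use this to regard $E$ as a subgroup of $\symm(T)$.

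For an edge $e$ of $T$, consider the point reflection of the plane in the midpoint of the image of $e$. Let $h_e\in E$ be its unique lift preserving $e$. It exchanges the two ends of $e$.

\begin{lemma}\label{halfturns}
\begin{enumerate}
\item If $e$ is a diagonal of a tetrahedron $\Delta$, then $h_e$ is the unique isometry that exchanges the ends of $e$ and exchanges the other two vertices of $\Delta$. In particular every $h_e$ is a half-turn.
\item If $e,a,s$ are the edges of a face, then $h_e,h_a,h_s$ generate $E$. The product $h_eh_ah_s$ is parabolic and fixes the common vertex of $e$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point reflection preserves the parallelogram under $\Delta$ and reverses both diagonals. Its lift preserving $\Delta$ is therefore $h_e$. An isometry is determined by its effect on the vertices of $\Delta$, and the given permutation is realized by the half-turn about the common perpendicular of the diagonals. Every edge is a diagonal of some tetrahedron.

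(2) The face $f$ lies in the preimage of some $\Sigma_i$, which is a connected surface. The maps $x\mapsto\pm x+b$ act simply transitively on the triangles of $\Sigma_i$, so $E$ acts simply transitively on the triangles of this preimage. The elements $h_e,h_a,h_s$ carry $f$ to its three neighbours there, so they generate $E$.

Write $s=pq$, $a=qr$ and $e=rp$. Then $h_eh_ah_s$ sends $p\mapsto q\mapsto r\mapsto p$. It is thus a lift, fixing $p$, of the point reflection in the puncture under $p$. It turns the infinite fan of triangles at $p$ through an odd multiple of $\pi$, so its square is a non-zero power of the loop around the puncture. That power is parabolic, and hence so is $h_eh_ah_s$.
\end{proof}

\subsection{Orders of edges}

The {\em order} of an edge of $T$ is the number of tetrahedra containing it. Going up through the layers, an edge begins as the upper diagonal of one tetrahedron. It is then a side of two tetrahedra in each of $\ell\geq1$ consecutive layers, and it ends as the lower diagonal of one tetrahedron. Its order is $2\ell+2$. Opposite sides of a tetrahedron are translates in $X$, so they have equal orders.

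If $w_i=L$, the upper diagonals of layer $i$ become the $u$-sides of layer $i+1$, the old $u$-sides become lower diagonals, and the $v$-sides persist. If $w_i=R$, the same holds with $u$ and $v$ exchanged. An edge therefore becomes a side at one letter, and ceases to be a side at the next occurrence of that letter. So for a tetrahedron in layer $i$,
\begin{equation}\label{four}
\begin{aligned}
\text{the upper diagonal has order }4&\iff w_i=w_{i+1},\\
\text{the lower diagonal has order }4&\iff w_{i-2}=w_{i-1}.
\end{aligned}
\end{equation}

Call a tetrahedron {\em odd} if some pair of opposite edges contains exactly one edge of order $4$. Such a pair can only be the pair of diagonals. Thus in an odd tetrahedron the diagonals can be recognized from edge orders alone. The next lemma shows that the same is true of a neighbouring tetrahedron.

\begin{lemma}\label{odd}
\begin{enumerate}
\item Odd tetrahedra exist.
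\item Let $\Delta$ be odd, let $e$ be its diagonal of order $4$, and let $f$ be a face of $\Delta$ containing $e$. Of the other two edges of $f$, one has order at most $6$ and one has order at least $8$. The former is a diagonal of the second tetrahedron containing $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, by (\ref{four}), whether $w_i=w_{i+1}$ depends only on the parity of $i$. Equality cannot hold for both parities, as both letters occur. If it holds for neither, then $w=\cdots LRLR\cdots$. If it holds for just one, then $w=\cdots LLRRLLRR\cdots$. Both words are exceptional.

(2) Let $\Delta$ lie in layer $i$. By (\ref{four}), one of the pairs $w_{i-2}w_{i-1}$ and $w_iw_{i+1}$ is a repeated letter, say $LL$, and the other contains both letters. (For $RR$, exchange $u$ and $v$ in what follows.)

The $v$-sides of $\Delta$ persist across $LL$. They are sides in at least three layers, so have order at least $8$. Both pairs contain an $L$, so the $u$-sides of $\Delta$ are sides in neither layer $i-2$ nor layer $i+2$.

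If $e$ is the upper diagonal, then $w_i=L$ and the second tetrahedron lies in layer $i+1$. The $u$-side in $f$ is its lower diagonal. If $e$ is the lower diagonal, then $w_{i-1}=L$ and the second tetrahedron lies in layer $i-1$. The $u$-side in $f$ is its upper diagonal. In either case this edge is a side in at most two layers, so has order at most $6$.
\end{proof}

\subsection{Reduction to one face}

\begin{proposition}\label{normal}
Every $g\in\symm(T)$ normalizes $E$ and $\Pi$.
\end{proposition}

\begin{proof}
Choose $\Delta$, $e$ and $f$ as in Lemma \ref{odd}. Let $a$ and $s$ be the other edges of $f$, with $a$ of order at most $6$, and let $\Delta'$ be the second tetrahedron containing $f$. Then $e$ is a diagonal of $\Delta$ and $a$ is a diagonal of $\Delta'$.

Since $g$ preserves orders, $g\Delta$ is odd and $ge$ is its diagonal of order $4$. Lemma \ref{odd}, applied to $g\Delta$ and $gf$, shows that $ga$ is a diagonal of $g\Delta'$. Lemma \ref{halfturns}(1) now gives
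\[
gh_eg^{-1}=h_{ge},\qquad gh_ag^{-1}=h_{ga}.
\]

These two equations force the third. Place the common vertex of $ge$ and $gs$ at infinity. By Lemma \ref{halfturns}(2), both
\[
h_{ge}\,h_{ga}\,h_{gs}\qquad\text{and}\qquad
g(h_eh_ah_s)g^{-1}=h_{ge}\,h_{ga}\,(gh_sg^{-1})
\]
are Euclidean translations. Hence $h_{gs}^{-1}(gh_sg^{-1})$ is a translation. Each of its two factors exchanges the ends of $gs$, so it fixes the finite end of $gs$ and is the identity.

Thus $g$ conjugates the generators of $E$ at $f$ to the generators at $gf$, and so normalizes $E$. The subgroup $\Pi$ is torsion-free and has index two in $E$, and $E$ is generated by involutions. So $\Pi$ consists of the products of an even number of involutions of $E$, and $g$ normalizes it too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
Since $M$ is non-arithmetic and has one cusp, $\comm(\Gamma)=\symm(T)$. By Proposition \ref{normal} this group acts on $\Pi$ by conjugation. The action on the abelianization of $\Pi$ is a homomorphism
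\[
\theta:\symm(T)\longrightarrow\GL(2,\Z).
\]
Its kernel is $\Pi$, for two reasons. First, an automorphism of the free group of rank two that is trivial on the abelianization is inner (Nielsen; see \cite[Proposition I.4.5]{LS}). Second, an isometry centralizing $\Pi$ fixes all the parabolic fixed points of $\Pi$. These are the vertices of $T$, so the isometry is trivial.

Write $\Gamma=\langle\Pi,t\rangle$ with $\theta(t)=\phi$. Let $g\in\symm(T)$ and put $\psi=\theta(gtg^{-1})$. By Lemma \ref{index}, some positive power of $gtg^{-1}$ lies in $\Gamma$, so $\psi^k=\phi^j$ for some integers $k>0$ and $j$. The matrix $\psi$ is conjugate to $\phi$, so both have the real eigenvalues $\lambda^{\pm1}$, where $|\lambda|>1$. It follows that $j=\pm k$ and that $\psi$ and $\phi$ have the same eigenlines. Therefore $\psi=\phi^{\pm1}$, which means that $gtg^{-1}\in t^{\pm1}\Pi$.

Hence $g$ normalizes $\Gamma$. Conversely, the normalizer always lies in the commensurator.
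\end{proof}

\section{Algorithm for finding the commensurator}

Theorem \ref{criterion} leaves two finite tasks: listing the distinguished decorations, and comparing their tilings. As in \cite{GHH}, we take as given exact coordinates for $M$ and a routine for computing the canonical decomposition of a specified decoration; see \cite{We} and \cite{Goe} for dimension three.

\subsection{Listing the decorations}
Start with any canonical tiling. Choose a packing $A$ so small that, in each tile, the horoball at a vertex misses the faces not containing that vertex. Each horoball then meets only tiles having its centre as a vertex.

Fix $p$ and $j$, pick any $q\in P_j$ other than $p$, and let $r$ be the distance between $A_p$ and $A_q$. The horoballs centred in $N_j(p)$ are within distance $r$ of $A_p$. Up to the action of $\Gamma_p$, each one meets the closed $r$-neighbourhood of a fixed compact fundamental region in $\partial A_p$. Only finitely many tiles meet this neighbourhood, and they are found by crossing faces. Comparing the horoballs at their vertices gives $N_j(p)$ modulo $\Gamma_p$. Each $\delta_{jk}(p)$ is then a least distance between finitely many orbits of a crystallographic group, which a bounded search finds.

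\subsection{Comparing tilings}
Here we follow the method of \cite[Section 4]{GHH}. Let $T$ and $T'$ be canonical tilings for $M$ and $M'$, and fix a tile $Y_0$ of $T$. After composition with an element of $\Gamma'$, an isometry from $T$ to $T'$ takes $Y_0$ to one of finitely many orbit representatives. So there are finitely many candidates $g$.

Call a tile $Y$ of $T$ {\em matched} if $gY$ is a tile of $T'$. Its {\em record} is then the isometry $g:Y\to gY$, taken modulo $\Gamma\times\Gamma'$. There are finitely many possible records. The record of $Y$ determines whether its neighbours are matched and, if so, their records. Starting at $Y_0$, explore the neighbours of one tile for each new record. Either an unmatched tile appears and $g$ is rejected, or the new records run out. In the second case every tile is matched, and $gT=T'$.

With $T=T'$, the accepted candidates represent the cosets of $\Gamma$ in $\symm(T)$. Theorem \ref{criterion} now gives the following.

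\begin{theorem}
Let $M=\H^n/\Gamma$ be a non-arithmetic hyperbolic manifold of finite volume with $c\geq1$ cusps, where $n\geq3$. Then $\comm(\Gamma)$ is found by computing the symmetry groups of the at most $(c(c+1)/2)^c$ distinguished tilings, and taking one in which $\Gamma$ has greatest index. Whether two such manifolds are commensurable is decided by comparing their distinguished tilings. \qed
\end{theorem}

\end{document}
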